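\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Explosion and global existence with coloured noise]{The critical exponent for explosion, and global existence, for stochastic heat equations with coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $du=\Delta u\,dt+u^\gamma dW$ on the $d$-dimensional torus. If the spatial covariance of $W$ is comparable to $|x|^{-\beta}$, we show that explosion has positive probability exactly when $\gamma>1+(2-\beta)/(2d)$. This extends Mueller's theorem on the exponent $3/2$ to all dimensions. If the covariance is H\"older continuous, we show by a stochastic De Giorgi iteration that there is no explosion for any $\gamma$. In that case the noise even suppresses the blow-up caused by a superlinear reaction, up to a sharp threshold.
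\end{abstract}

\maketitle

\section{Introduction}

The question whether noise alone can make a solution of the heat equation explode goes back to Mueller \cite{M91}. He proved that nonnegative solutions of $du=\Delta u\,dt+u^\gamma dW$, in one dimension and with space-time white noise, are global if $\gamma<3/2$. Explosion with positive probability was obtained for large $\gamma$ in \cite{MS}, and for all $\gamma>3/2$ in \cite{M00}. The case $\gamma=3/2$ was decided much later, in favour of global existence, by Salins \cite{Sal}. The phenomenon is infinite dimensional: the equation $dY=Y^\gamma dw$ never explodes. It is also different from the divergence of moments (see \cite{Chow}, \cite{FLN}), which says nothing about the paths.

In higher dimensions the noise has to be coloured in space. We consider
\begin{equation}\label{SPDE}
du_t=(\Delta u_t+b(u_t))\,dt+u_t^\gamma\,dW_t,\qquad \gamma>1,
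\end{equation}
where $W$ has spatial covariance $f(x-y)$. For $b=0$, global existence results that rest on the control of the total mass can be found in \cite{Kry}, \cite{ChH}, \cite{SZ}, and for systems in \cite{MiS}. The strongest one, by Salins and Zhang \cite{SZ}, reaches the exponent for which the scaling of the equation preserves mass. This is
$$
\gamma_c=1+\frac{2-\beta}{2d}
$$
for $f(x)=|x|^{-\beta}$, and $1+1/d$ for bounded $f$. To our knowledge it has remained open, in both cases, what happens beyond these values. The proof in \cite{M00} divides a large solution into parts driven by independent white noises, and this device is not available for coloured noise.

We settle both cases, and the two answers are opposite. For singular covariances, $\gamma_c$ is the true threshold (Theorem \ref{thm:singular}). For H\"older continuous covariances there is no threshold at all (Theorem \ref{thm:continuous}). Such a noise even prevents the blow-up caused by a reaction $b(u)=u^m$ whenever $m<2\gamma-1$, and this range is sharp. Other mechanisms by which noise prevents blow-up use coefficients that depend on a norm of the solution, as in \cite{BMX}, or transport noise, as in \cite{AKT}. Here the coefficient is local.

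Our starting point is an idea of Dareiotis and Gerencs\'er \cite{DG}. Since an energy is nonnegative, the martingale in an energy inequality is bounded from below. The gambler's ruin estimate then bounds it from above outside a small event, with no information on its quadratic variation. They repeat this along De Giorgi's iteration and add up the exceptional probabilities (for a different stochastic version of the iteration, see \cite{HWW}). This suits \eqref{SPDE}, where quadratic variations have no useful upper bound. For continuous $f$ we apply it to the ratio of $u$ and a one-dimensional diffusion driven by the noise at a nearby point. For singular $f$ we run the scheme in reverse, and bound from below the chance that local masses grow along an iteration over shrinking cubes. Comparing such an iteration with a branching process is the strategy of \cite{MS} and \cite{M00}. What is new in that part is that the solution is divided in space, into cubes of different sizes, and that a bound on correlations takes the place of independence.

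We use the following notation. Let $d\geq1$ and $\T^d=\mathbb R^d/\mathbb Z^d$. We write $|x|$ for the distance from $x\in\T^d$ to the origin, and $B_r(x)$ for open balls. The norm of $L_p(\T^d)$ is $|\cdot|_p$, the inner product of $L_2(\T^d)$ is $(\cdot,\cdot)$, and $G_t$ denotes both the heat kernel and the heat semigroup. We put $g=\gamma-1$. Independent Wiener processes $w^k$, $k\geq1$, are given on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),P)$ satisfying the usual conditions. Repeated indices $k$ in stochastic integrals are summed. The letters $c,C$ stand for positive constants whose values may vary.

Section 2 contains the assumptions and the theorems. The auxiliary lemmas are collected in Section 3, and the theorems are proved in Section 4.

\section{Formulation and main results}

Let $f\in L_1(\T^d)$ be even, with nonnegative Fourier coefficients. Multiplying the real trigonometric basis by the square roots of these coefficients gives functions $\varphi_k$ with
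$$
\sum_k(v,\varphi_k)(v',\varphi_k)=[v,v']_f:=\iint v(x)v'(y)f(x-y)\,dx\,dy,
$$
and the noise is $W_t=\varphi_kw^k_t$. The initial condition $u_0$ is continuous and nonnegative. We work under one of two assumptions, in which $K\geq1$ is a constant.

\begin{assumption}\label{as:singular}
We have $b=0$ and, for some $0<\beta<\min(2,d)$,
$$K^{-1}|x|^{-\beta}\leq f(x)\leq K|x|^{-\beta}.$$
\end{assumption}

\begin{assumption}\label{as:continuous}
The function $b$ is locally Lipschitz on $[0,\infty)$, with $b(0)\geq0$. The function $f$ is continuous, $f(0)=1$, and
$$1-f(x)\leq K\,|\log|x||^{-9}\qquad\text{for }0<|x|\leq1/2.$$
\end{assumption}

The first assumption holds for periodic Bessel kernels. The second holds for every H\"older continuous $f$ with $f(0)=1$. Under the second, $\varphi(x)=(\varphi_k(x))_k$ is a unit vector of $l_2$, and $\varphi(x)\cdot\varphi(y)=f(x-y)$.

If $u^\gamma$ and $b(u)$ are replaced by $(u^+\wedge M)^\gamma$ and $b(u^+\wedge M)$, then \eqref{SPDE} has a unique mild solution, which is continuous in $(t,x)$; see \cite{Dal}, \cite{DPZ}. Under Assumption \ref{as:singular} it is nonnegative by the comparison principle of \cite{CH}. Under Assumption \ref{as:continuous} it belongs to $L_2([0,T],H^1)$ by \cite{KR}, and it is nonnegative by It\^o's formula for $|u^-|_2^2$. These solutions agree until they reach the truncation level.

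\begin{definition}
The solution $u$ of \eqref{SPDE} is the process obtained by patching together the truncated solutions. It is defined on $[0,\tau)$, where
$$\tau_M=\inf\{t:|u_t|_\infty\geq M\},\qquad \tau=\lim_{M\to\infty}\tau_M.$$
We call $\tau$ the explosion time.
\end{definition}

For $\phi\in C^2(\T^d)$ and $t<\tau$ we have
\begin{equation}\label{weak}
d(u_t,\phi)=\big((u_t,\Delta\phi)+(b(u_t),\phi)\big)\,dt+(u_t^\gamma\phi,\varphi_k)\,dw^k_t.
\end{equation}
Our first result identifies the critical exponent.

\begin{theorem}\label{thm:singular}
Let Assumption \ref{as:singular} hold.
\begin{itemize}
\item[(i)] If $\gamma\leq\gamma_c$, then $\tau=\infty$ almost surely.
\item[(ii)] If $\gamma>\gamma_c$ and $u_0\not\equiv0$, then $P(\tau\leq T)>0$ for every $T>0$. Moreover, $P(\tau\leq T)\to1$ as $|u_0|_1\to\infty$.
\end{itemize}
\end{theorem}

The new assertion is (ii). Part (i) is a version of the result of \cite{SZ}. We include a proof of it, following \cite{Sal}, so that the dichotomy is established in one setting.

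Since $\gamma_c\to1+1/d$ as $\beta\to0$, one might expect $1+1/d$ to be critical for function-valued noise. This is false, as the case $b=0$ of the next theorem shows.

\begin{theorem}\label{thm:continuous}
Let Assumption \ref{as:continuous} hold, and let $\gamma>1$ be arbitrary.
\begin{itemize}
\item[(i)] Suppose that $b(y)\leq\frac\kappa2y^{2\gamma-1}+K$ for all $y\geq0$, with $0\leq\kappa<1$. Then $\tau=\infty$ almost surely. For every $T>0$ and $0<p<1-\kappa$ there is a constant $C$ such that for all $M\geq1$,
$$P\Big(\sup_{t\leq T}|u_t|_\infty\geq M\Big)\leq CM^{-p}.$$
\item[(ii)] Suppose that $b(y)\geq\frac\kappa2y^{2\gamma-1}-K$ for all $y\geq0$, with $\kappa>1$. Then $P(\tau<\infty)>0$ whenever $|u_0|_1$ is large enough.
\end{itemize}
\end{theorem}

\begin{remark}
Let $b(y)=\mu y^m$ with $\mu>0$ and $m>1$. All solutions are global if $m<2\gamma-1$, or if $m=2\gamma-1$ and $\mu<1/2$. Large solutions explode with positive probability if $m>2\gamma-1$, or if $m=2\gamma-1$ and $\mu>1/2$. These conditions do not involve $d$, and they are the ones that Feller's test gives for $dY=b(Y)\,dt+Y^\gamma dw$.
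\end{remark}

\section{Preliminaries}

We begin with the two martingale inequalities used in \cite[Lemmas 3.1 and 3.2]{DG}. Both are classical.

\begin{lemma}
If $m$ is a continuous local martingale with $m_0=0$, then for all $\alpha,\varkappa,c,N>0$,
\begin{gather}
P\big(\inf_t m_t\geq-\alpha,\ \sup_t m_t\geq\varkappa\alpha\big)\leq(1+\varkappa)^{-1},\label{ruin}\\
P\big(\sup_t(m_t-c\la m\ra_t)>N\big)\leq e^{-2cN}.\label{expo}
\end{gather}
\end{lemma}

Let $s\geq0$ and let $\rho\in[s,s+1]$ be a stopping time. Let $v$ be a continuous adapted random field that belongs to $L_2([s,\rho],H^1)$ and satisfies
\begin{equation}\label{linear}
dv=(\Delta v+F)\,dt+H^k\,dw^k\qquad\text{on }[s,\rho]\times\T^d,
\end{equation}
with bounded predictable $F$ and $H$, the latter $l_2$-valued. If $\phi\in C^2(\T^d)$ and $\Xi$ has a bounded continuous second derivative, It\^o's formula reads
\begin{equation}\label{ito}
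\begin{split}
d(\phi,\Xi(v))={}&\big[(\Delta\phi,\Xi(v))-(\phi,\Xi''(v)|\nabla v|^2)\big]\,dt\\
&+\big(\phi,\Xi'(v)F+\tfrac12\Xi''(v)|H|^2\big)\,dt+(\phi\,\Xi'(v),H^k)\,dw^k.
\end{split}
\end{equation}
By approximation it also holds for $\Xi(y)=((y-l)^+)^2$, with $\Xi''=2I_{y>l}$; compare \cite[Lemmas 3.4 and 3.5]{DG}. The next lemma is the iteration of \cite{DG}, in the form that we need.

\begin{lemma}\label{lem:DG}
Let $0<r\leq1/4$, $R\geq r^{-2}$, and $x_0\in\T^d$. Suppose that in \eqref{linear} we have $v_s\leq1$, $v\leq R$, $F\leq R$, and $|H|^2\leq R$. There is $c_d>0$, depending only on $d$, such that outside an event of probability at most $1/R$, the inequality
$$\int_s^\rho|\{v_t>5/4\}\cap B_r(x_0)|\,dt\leq c_dR^{-2(d+2)}$$
implies that $v\leq3/2$ on $[s,\rho]\times\bar B_{r/2}(x_0)$.
\end{lemma}

\begin{proof}
For $j\geq0$ put $l_j=3/2-2^{-j-2}$, $r_j=(1+2^{-j})r/2$, and
$$A_j=\int_s^\rho|\{v_t>l_j\}\cap B_{r_j}(x_0)|\,dt.$$
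Take $\eta_j\in C_c^\infty(B_{r_j}(x_0))$ with values in $[0,1]$, equal to $1$ on $B_{r_{j+1}}(x_0)$, such that $|\nabla\eta_j|^2+|\Delta\eta_j|\leq C4^jR$. Let $z^j=\eta_j(v-l_j)^+$. By \eqref{ito} with $\phi=\eta_j^2$,
$$|z^j_t|_2^2+\int_s^t|\nabla z^j|_2^2\,dt'\leq C4^jR^3A_j+m^j_t,\qquad s\leq t\leq\rho,$$
where $m^j$ is a continuous local martingale, stopped at $\rho$, with $m^j_s=0$.

Let $a_j=c_dR^{-2(d+2)}32^{-j(d+2)/2}$ and $\alpha_j=C4^jR^3a_j$. The left-hand side above is nonnegative, so $A_j\leq a_j$ implies $\inf m^j\geq-\alpha_j$. By \eqref{ruin}, outside an event of probability $2^{-j-1}/R$ it also implies $\sup m^j\leq2^{j+1}R\alpha_j$. In that case we use the embedding inequality
$$\|z\|^2_{L_{2(d+2)/d}}\leq C\Big(\sup_t|z_t|_2^2+\int|\nabla z|_2^2\,dt\Big)$$
for functions supported in a ball (see \cite[Chapter II]{LSU}). Since $z^j\geq2^{-j-3}$ on the set measured by $A_{j+1}$, it gives
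$$A_{j+1}\leq(C32^jR^4a_j)^{1+2/d}\leq a_{j+1},$$
provided that $c_d$ is small. The exceptional probabilities add up to $1/R$. Outside their union, $A_0\leq a_0$ implies $A_j\to0$, and the claim follows by continuity of $v$.
\end{proof}

The following diffusion will serve as a barrier.

\begin{lemma}\label{lem:barrier}
Let $0<p<1$, $y_*\geq1$, $y\geq2y_*$, and let $w$ be a Wiener process. The equation
\begin{equation}\label{barrier}
dY=\tfrac{1-p}2Y^{2\gamma-1}\,dt+Y^\gamma\,dw,\qquad Y_0=y,
\end{equation}
has a global positive solution. There are $c,C$, depending only on $p,\gamma,y_*$, such that for $0<h\leq c$ and $M\geq2$:
\begin{itemize}
\item[(i)] $\E Y_h^p\leq Ch^{-p/(2g)}$;
\item[(ii)] outside an event of probability at most $(y/M)^p+M^{-1}+e^{-c/h}$, we have $y_*<Y<M$ on $[0,h]$ and $\int_0^hY^{2g}\,dt<13p^{-2}\log M$.
\end{itemize}
\end{lemma}

\begin{proof}
By It\^o's formula, $Z=Y^{-g}/g$ is a Bessel process of dimension $\delta=2+p/g$, driven by $-w$. As $\delta>2$, it never hits zero, so $Y$ is global. Moreover $Z_h^2$ stochastically dominates $h\chi^2_\delta$, which is the law at time $h$ of the squared Bessel process started from zero (see \cite[Chapters IX and XI]{RY}). Since $Y^p=(gZ)^{2-\delta}$, this proves (i).

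For (ii) we may assume $y<M$. The process $Y^p$ is a nonnegative local martingale, so $Y$ reaches $M$ with probability at most $(y/M)^p$.

Let $z_*=y_*^{-g}/g$, so that $Z_0\leq2^{-g}z_*$. We have $dZ^2=\delta\,dt-2Z\,dw$. If $Z$ reaches $z_*$ by time $h$, and $h$ is small, then the martingale part reaches a fixed positive level while its quadratic variation is at most $4z_*^2h$. By \eqref{expo} this has probability at most $e^{-c/h}$.

Finally, $\log Y=\log y+m-\frac p2\la m\ra$, where $m=\int Y^g\,dw$. By \eqref{expo}, outside an event of probability $1/M$ we have $m-\frac p4\la m\ra\leq\frac2p\log M$ at all times. If also $Y_h\geq1$, then $\frac p4\la m\ra_h\leq(1+\frac2p)\log M$.
\end{proof}

The next two lemmas are deterministic. Let $\phi$ be the multiple of $\prod_i((1-x_i^2)^+)^3$ that has integral $1$. It is of class $C^2$, it is bounded from below on $[-1/2,1/2]^d$, and $\Delta\phi\geq-C\phi$.

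Given an even integer $L\geq4$, a \emph{cube} will mean a half-open $L$-adic cube $Q\subset\T^d$ of side $\ell_Q=L^{-j}$, $j\geq1$. Its centre is $x_Q$, and $2Q$, $3Q$ are its concentric dilates. A family of cubes is \emph{separated} if the sets $3Q$ are pairwise disjoint. For $a>0$ and bounded $v\geq0$ put
$$\phi_Q=\ell_Q^{-d}\phi\big((\cdot-x_Q)/\ell_Q\big),\qquad N_Q(v)=\ell_Q^a\,(v,\phi_Q).$$

\begin{lemma}\label{lem:split}
Let $0<a<d$ and $1<\theta<d/a$. There are $L$ and $D>1$ with the following property. If $A>0$, $v\geq0$ is bounded, and $N_Q(v)\geq DA$, then there is a finite separated family of at least $(N_Q(v)/(DA))^\theta$ cubes $Q'$ with
$$3Q'\subset3Q,\qquad \ell_{Q'}\leq\ell_Q/L,\qquad A\leq N_{Q'}(v)<DA.$$
The family can be chosen as a measurable function of $v$.
\end{lemma}

\begin{proof}
The set $2Q$ is a union of $(2L)^d$ cubes of side $\ell_Q/L$, and their triples lie in $3Q$. Sorting them by position modulo $3$ gives $3^d$ separated families. We have
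$$N_{Q'}\geq c\,\ell_{Q'}^{a-d}\int_{Q'}v,\qquad N_Q\leq C\ell_Q^{a-d}\int_{2Q}v.$$
Hence one of the families satisfies $\sum N_{Q'}\geq c_0L^{d-a}N_Q$, with $c_0=c_0(d)$.

Remove from it the cubes with $N_{Q'}<A$. If $D\geq2^{d+1}L^a/c_0$, the sum decreases by at most half of this lower bound. By H\"older's inequality the remaining cubes satisfy
$$\sum N_{Q'}^\theta\geq(2L)^{d(1-\theta)}\big(\tfrac12c_0L^{d-a}N_Q\big)^\theta=cL^{d-a\theta}N_Q^\theta\geq N_Q^\theta,$$
if $L$ is large.

Apply the same step to every remaining cube with $N_{Q'}\geq DA$, and so on. The procedure ends, because $N_{Q'}\leq\ell_{Q'}^a|v|_\infty$. The final family is separated, its members satisfy $A\leq N_{Q'}<DA$, and $\sum N_{Q'}^\theta\geq N_Q^\theta$. This bounds its cardinality from below. Making all choices in a fixed order gives measurability.
\end{proof}

For distinct members of a separated family we have $\operatorname{dist}(2Q,2Q')\geq(\ell_Q+\ell_{Q'})/2$. We put
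$$\chi(Q,Q')=\bigg(\frac{\sqrt{\ell_Q\ell_{Q'}}}{\operatorname{dist}(2Q,2Q')}\bigg)^{\beta}\leq1,\qquad\chi(Q,Q)=1.$$

\begin{lemma}\label{lem:count}
Let $\beta>0$ and $\nu=\beta/(4d+\beta)$. In a separated family of at most $n$ cubes, every member $Q$ satisfies $\sum_{Q'}\chi(Q,Q')\leq Cn^{1-\nu}$, with $C=C(d)$.
\end{lemma}

\begin{proof}
Let $R\geq1$, and suppose that $\operatorname{dist}(2Q,2Q')\leq R\sqrt{\ell_Q\ell_{Q'}}$. Then $(4R^2)^{-1}\leq\ell_{Q'}/\ell_Q\leq4R^2$, and $Q'$ lies within distance $CR^2\ell_Q$ of $x_Q$. Comparing volumes, we see that there are at most $CR^{4d}$ such cubes. The sum is therefore at most $CR^{4d}+nR^{-\beta}$. Choose $R=n^{1/(4d+\beta)}$.
\end{proof}

The last lemma is the analogue for our noise of the main estimate in \cite{Sal}; see also \cite{SZ}. It is needed only for Theorem \ref{thm:singular} (i).

\begin{lemma}\label{lem:conv}
Let Assumption \ref{as:singular} hold. There are $p>2$ and $C$ such that for all $T\leq1$ and all predictable $\Phi$ with $0\leq\Phi\leq A$, the process $Z_t=\int_0^tG_{t-s}(\Phi_s\,dW_s)$ satisfies
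$$\E\sup_{t\leq T}|Z_t|_\infty^p\leq C\,(A^2T^{1-\beta/2})^{p/2-1}\,T^{-d}\,\E\int_0^T[\Phi_s,\Phi_s]_f\,ds.$$
\end{lemma}

\begin{proof}
Choose $\mu>0$ and $\vartheta<1$ with $\vartheta>\beta/2+2\mu$. Then take $p$ so large that $\mu p>1+d/2$ and
$$e:=(\vartheta-\beta/2)(p/2-1)-\mu p-d/2\geq0.$$
Let $Z^\mu_t=\int_0^t(t-s)^{-\mu}G_{t-s}(\Phi_s\,dW_s)$. The factorization formula (see \cite{DPZ}) gives $Z_t=c\int_0^t(t-s)^{\mu-1}G_{t-s}Z^\mu_s\,ds$. Since $|G_tv|_\infty\leq Ct^{-d/(2p)}|v|_p$,
\begin{equation}\label{factor}
\sup_{t\leq T}|Z_t|_\infty^p\leq CT^{\mu p-1-d/2}\int_0^T|Z^\mu_t|_p^p\,dt.
\end{equation}
Put $\Gamma_r(s,x)=[G_r(x-\cdot)\Phi_s,G_r(x-\cdot)\Phi_s]_f$. As $f$ and $\Phi$ are nonnegative,
$$\Gamma_r\leq CA^2r^{-\beta/2},\qquad\int\Gamma_r(s,x)\,dx\leq Cr^{-d/2}[\Phi_s,\Phi_s]_f.$$
The Burkholder--Davis--Gundy inequality, followed by H\"older's inequality for the measure $(t-s)^{-\vartheta}ds$, yields
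\begin{align*}
\E|Z^\mu_t|_p^p&\leq CT^{(1-\vartheta)(p/2-1)}\,\E\int_0^t\!\int(t-s)^{\vartheta(p/2-1)-\mu p}\,\Gamma_{t-s}(s,x)^{p/2}\,dx\,ds\\
&\leq CA^{p-2}\,T^{(1-\vartheta)(p/2-1)+e}\,\E\int_0^T[\Phi_s,\Phi_s]_f\,ds.
\end{align*}
Substituting this in \eqref{factor} gives the claim.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
We start with (ii). Let $a=(2-\beta)/(2g)$. The condition $\gamma>\gamma_c$ says exactly that $a<d$. Fix $\theta$, $L$, $D$ as in Lemma \ref{lem:split}. We first show that for all $\varepsilon,T>0$ there is an $R$ such that
\begin{equation}\label{largedata}
|u_0|_1\geq R\quad\Longrightarrow\quad P(\tau>T)\leq\varepsilon.
\end{equation}
Here $u_0$ is allowed to be $\mathscr F_0$-measurable. It is enough to bound $P(\tau_M>T)$ uniformly in $M$. So we fix $M$ and stop all processes at $\hat T=T\wedge\tau_M$.

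\emph{Local masses.} Write $N^Q_t=N_Q(u_t)$, and let $m^Q$ be its martingale part. By \eqref{weak}, the drift of $N^Q$ is at least $-C_1\ell_Q^{-2}N^Q$. Let $J_Q=\ell_Q^{a-\beta/2}(u^\gamma,\phi_Q)$. Jensen's inequality and the identity $ag=1-\beta/2$ give $J_Q\geq\ell_Q^{-1}(N^Q)^\gamma$. By the lower bound on $f$,
\begin{equation}\label{qv}
d\la m^Q\ra\geq c_1J_Q^2\,dt\geq c_1\ell_Q^{-2}(N^Q)^{2\gamma}\,dt.
\end{equation}
If $3Q$ and $3Q'$ are disjoint, the upper bound on $f$ and \eqref{qv} give
\begin{equation}\label{cross}
0\leq d\la m^Q,m^{Q'}\ra\leq K\chi(Q,Q')J_QJ_{Q'}\,dt\leq C\chi(Q,Q')\big(d\la m^Q\ra+d\la m^{Q'}\ra\big).
\end{equation}

Choose $A$ with $\frac12c_1g(A/2)^{2g}\geq C_1+1$, and then $\Lambda>D$ with $(\Lambda/D)^\theta\geq16\Lambda$. Define $S$ on $[A/2,\infty)$ by
$$S(A/2)=0,\qquad S'(y)=1-\tfrac12\big(A/(2y)\big)^{2g}.$$
Then $1/2\leq S'\leq1$, $0\leq S(y)\leq y$, and $S(y)\geq A/4$ for $y\geq A$. Also $y^{2\gamma}S''(y)=g(A/2)^{2g}y$. By It\^o's formula and \eqref{qv}, as long as $N^Q\geq A/2$,
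\begin{equation}\label{sub}
dS(N^Q)\geq\tfrac A2\,\ell_Q^{-2}\,dt+S'(N^Q)\,dm^Q.
\end{equation}

\emph{Particles.} A particle $i$ consists of a birth time $\rho_i$, which is a stopping time, and an $\mathscr F_{\rho_i}$-measurable cube $Q_i$ with $A\leq N^{Q_i}_{\rho_i}<DA$. It dies at the first time $\rho_i'$ at which $N^{Q_i}$ reaches $A/2$ or $\Lambda A$, or at $\hat T$ if that comes first. We call it successful if it reaches $\Lambda A$ before $\hat T$. Let
$$X^i_t=\int_0^tI_{(\rho_i,\rho_i']}\,S'(N^{Q_i})\,dm^{Q_i}.$$
For a particle that is never born, $X^i$ and the lifetime are taken to be zero. The integrands are bounded, because $A\leq\ell_{Q_i}^aM$. During the life of the particle $S(N^{Q_i})$ stays in $[0,\Lambda A]$. Integrating \eqref{sub}, and applying It\^o's formula to $S(N^{Q_i})^2$, we therefore get
\begin{equation}\label{life}
\E\big[\ell_{Q_i}^{-2}(\rho_i'-\rho_i)\big]\leq2\Lambda,\qquad\E\la X^i\ra_T\leq(\Lambda A)^2.
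\end{equation}

\emph{Generations.} Let $n_0\in\mathbb N$ and $\ell_0>0$, to be chosen below, and put $n_j=2^jn_0$. Some cube of side $1/L$ has $N_Q(u_0)\geq c|u_0|_1$. If $R$ is large, Lemma \ref{lem:split} applied to this cube gives at least $n_0+\ell_0^{-d}$ cubes. At least $n_0$ of them have side at most $\ell_0$. We take $n_0$ such cubes as generation $0$, born at time $0$.

When a particle of generation $j$ succeeds, we apply Lemma \ref{lem:split} to its cube and to $u$ at that time. This produces at least $16\Lambda$ children. Generation $j+1$ consists of the first $n_{j+1}$ of these children in order of birth, ties being broken in a fixed way, and all other children are discarded. The birth times so defined are stopping times. We call generation $j$ complete if it has $n_j$ members. By induction, the cubes of generation $j$ form a separated family, and their sides are at most $\ell_0L^{-j}$.

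Let $\mathcal X_j=\sum_iX^i_T$, the sum being over generation $j$. By \eqref{cross} and Lemma \ref{lem:count}, the quadratic variation of the corresponding martingale is at most $Cn_j^{1-\nu}\sum_i\la X^i\ra_T$, path by path. Hence \eqref{life} gives $\E\mathcal X_j^2\leq C(\Lambda A)^2n_j^{2-\nu}$, and
\begin{equation}\label{bad1}
P\big(\mathcal X_j<-An_j/8\text{ for some }j\big)\leq C\Lambda^2\sum_jn_j^{-\nu}\leq C\Lambda^2n_0^{-\nu}.
\end{equation}
Let $\Sigma$ be the sum of the lifetimes of all particles. By \eqref{life},
\begin{equation}\label{bad2}
P(\Sigma\geq T)\leq\frac{2\Lambda}T\sum_jn_j\ell_0^2L^{-2j}\leq\frac{4\Lambda n_0\ell_0^2}T.
\end{equation}

Suppose that $\tau_M>T$ and that neither of these two events occurs. The death time of a particle is the sum of the lifetimes along its line of descent, so every particle dies before $T$, at level $A/2$ or $\Lambda A$. Assume that generation $j$ is complete and has $s_j$ successful members. Summing \eqref{sub} over it gives
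$$\Lambda As_j\geq\sum_iS\big(N^{Q_i}_{\rho_i'}\big)\geq\frac{An_j}4+\mathcal X_j\geq\frac{An_j}8.$$
There are thus at least $16\Lambda s_j\geq2n_j$ children, and generation $j+1$ is complete as well. So all generations are complete. This is impossible, since a particle of generation $j$ satisfies $A\leq(\ell_0L^{-j})^aM$.

Consequently $P(\tau_M>T)$ is at most the sum of the bounds in \eqref{bad1} and \eqref{bad2}. Choosing first $n_0$ large, then $\ell_0$ small, and then $R$ large, all independently of $M$, proves \eqref{largedata}.

\emph{Arbitrary initial conditions.} Let $u_0\not\equiv0$, and suppose that $\tau>T$ almost surely. Take $R>|u_0|_1$ as in \eqref{largedata}, for $\varepsilon=1/2$ and the time $T/2$. The mass $I_t=|u_t|_1$ is a local martingale, and $d\la I\ra\geq cI^{2\gamma}dt$ because $f$ is bounded from below. Write $I_t=I_0+\tilde w_{\la I\ra_t}$ with a Wiener process $\tilde w$, enlarging the probability space if necessary.

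With positive probability, $\tilde w$ reaches $R-I_0$ before it reaches $-I_0/2$ and before the time $c(I_0/2)^{2\gamma}T/2$. On this event $I$ reaches $R$ by time $T/2$. Restarting the equation at that hitting time and applying \eqref{largedata} conditionally, we get $P(\tau\leq T)>0$. This contradiction proves (ii).

We turn to (i). Let $R>I_0$, and let $\varrho$ be the minimum of $\tau$ and the first time at which $I$ reaches $R$. Since $I$ is a nonnegative local martingale on $[0,\tau)$,
$$P(\varrho<\tau)\leq I_0/R,\qquad\E\la I\ra_\varrho\leq R^2.$$
Choose $C_0$ such that, with $T_M=(C_0R/M)^{2/d}$, we have $|G_{T_M}v|_\infty\leq M/4$ whenever $|v|_1\leq R$ and $T_M\leq1$. Let $M_0>1+|u_0|_\infty$ be a power of $2$ with $T_{M_0}\leq1$.

Let $\rho_1$ be the first time at which $|u|_\infty=M_0$. If $|u_{\rho_n}|_\infty=M\geq M_0$, let $\rho_{n+1}$ be the next time at which $|u|_\infty$ equals $M/2$ or $2M$. If $|u_{\rho_n}|_\infty=M_0/2$, let it be the next time at which $|u|_\infty=M_0$. All these times are capped at $\varrho$.

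Consider a step that starts at level $M\geq M_0$. Let $Z$ be the stochastic convolution started at $\rho_n$, with $\Phi=u^\gamma I_{(\rho_n,\rho_{n+1}]}\leq(2M)^\gamma$. During the step, $u_t=G_{t-\rho_n}u_{\rho_n}+Z_t$. If $|Z|_\infty\leq M/4$ on $[\rho_n,\rho_n+T_M]$, then $|u|_\infty$ stays below $5M/4$, and the step ends by time $\rho_n+T_M$ without a doubling.

Since $\gamma\leq\gamma_c$, we have $M^{2\gamma}T_M^{1-\beta/2}\leq C_RM^2$, and also $T_M^{-d}\leq C_RM^2$. By Lemma \ref{lem:conv} and Chebyshev's inequality, summed over the possible values of $M$, the $n$th step is a doubling from a level $M\geq M_0$ with probability at most
$$C_R\,\E\big(\la I\ra_{\rho_{n+1}}-\la I\ra_{\rho_n}\big).$$
These bounds are summable in $n$, so almost surely there are finitely many such doublings. On $\{\varrho=\tau<\infty\}$ there would be infinitely many. Hence $P(\tau<\infty)\leq I_0/R$, and we let $R\to\infty$.
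\end{proof}

For Theorem \ref{thm:continuous} (i) we need a comparison of $u$ with finitely many barriers on a short time interval. Assume the hypotheses of that statement, fix $p\in(0,1-\kappa)$, and put
$$\varepsilon=(1-p-\kappa)/4,\qquad y_*=\max(1,K/\varepsilon).$$
From now on constants do not depend on $M$, which is taken large. Set
$$\lambda=\log M,\quad q=\lambda^6,\quad\zeta=\lambda^{-4},\quad r=\exp(-\lambda^{8/9}),\quad h=r^2\lambda^{-4}.$$
Then $q\zeta=\lambda^2$ and $q\zeta^2\to0$, while $1/r$ and $1/h$ are of size $M^{o(1)}$. By Assumption \ref{as:continuous},
\begin{equation}\label{close}
|\varphi(x)-\varphi(x')|^2=2(1-f(x-x'))\leq C\zeta^2\qquad\text{if }|x-x'|\leq2r.
\end{equation}
Let $\{x_i\}$ be a maximal $r/2$-separated subset of $\T^d$. It has at most $Cr^{-d}$ points. The balls $\bar B_{r/2}(x_i)$ cover $\T^d$, and each $B_{2r}(x_i)$ meets at most $C$ of them.

\begin{lemma}\label{lem:compare}
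Let $s\geq0$, and let $E\in\mathscr F_s$ be contained in $\{s<\tau\}$. On $E$, let $Y^i$ solve \eqref{barrier} on $[s,\infty)$, driven by the Wiener process $W(x_i)$ and started from $y=2\max(|u_s|_\infty,y_*)$. Let $E'\in\mathscr F_{s+h}$ be the part of $E$ on which $\tau>s+h$ and
$$|u_t|_\infty\leq2\max_iY^i_t\leq2M\qquad\text{for all }t\in[s,s+h].$$
Then, for large $M$,
$$P(E\setminus E')\leq Cr^{-d}\big(M^{-p}\,\E[I_Ey^p]+M^{-1}\big).$$
\end{lemma}

\begin{proof}
The event $E\cap\{y\geq M\}$ is accounted for by the first term, so we work on $E\cap\{y<M\}$. Let $\rho$ be the minimum of $s+h$ and the first time $t\geq s$ at which, for some $i$, one of the following happens:
\begin{itemize}
\item[(a)] $Y^i_t\notin(y_*,M)$, or $\int_s^t(Y^i)^{2g}\,dt'\geq13p^{-2}\lambda$;
\item[(b)] $u_t\geq2Y^i_t$ somewhere in $\bar B_{r/2}(x_i)$.
\end{itemize}
Up to time $\rho$ we have $u\leq2M$, so $\rho<\tau$. By Lemma \ref{lem:barrier} (ii), the probability that (a) occurs by time $s+h$ obeys the stated bound. It therefore suffices to show that, for each $i$, outside an event of probability $2/M$,
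\begin{equation}\label{goal}
u\leq\tfrac32Y^i\qquad\text{on }[s,\rho]\times\bar B_{r/2}(x_i).
\end{equation}
Indeed, this rules out (b) at time $\rho$.

Fix $i$, and write $Y=Y^i$ and $v=u/Y$. Then $v_s\leq1/2$. By the product rule, $v$ satisfies \eqref{linear} with
\begin{align*}
H&=Y^gv\,\big(v^g\varphi(x)-\varphi(x_i)\big),\\
F&=b(u)/Y+Y^{2g}\big(\tfrac{1+p}2v-v^{1+g}f(x-x_i)\big).
\end{align*}
In particular $v$, $F$ and $|H|^2$ are at most $M^C$ on $[s,\rho]$. Since $K/Y\leq\varepsilon Y^{2g}$, the hypothesis on $b$ gives
\begin{equation}\label{drift}
F\leq Y^{2g}\big(\Pi(v)+v^{1+g}(1-f(x-x_i))\big),
\end{equation}
where $\Pi(v)=\varepsilon+\frac\kappa2v^{1+2g}+\frac{1+p}2v-v^{1+g}$. Notice that
$$\Pi(1)=-\varepsilon,\qquad|\Pi(v)-\Pi(1)|\leq C|v-1|\max(1,v)^{2g}.$$
Thus, near $x_i$, the drift is strictly negative at the level $v=1$, and the noise almost vanishes there. To use this we smooth the function $(v-1)^+$, in the spirit of the Yamada--Watanabe argument. Let
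$$\Xi(z)=q^{-1}\log\big(1+e^{q(z-1)}\big).$$
It satisfies
\begin{gather*}
(z-1)^+\leq\Xi(z)\leq e^{q(z-1)},\qquad0\leq\Xi'(z)\leq\min(1,e^{q(z-1)}),\\
0\leq\Xi''(z)\leq q\min\big(\Xi'(z),e^{-q|z-1|}\big).
\end{gather*}
Put $\mathcal A=\Xi'(v)F+\frac12\Xi''(v)|H|^2$. We claim that
\begin{equation}\label{pointwise}
\mathcal A\leq Cu^{2g}\,\Xi(v)+M^Ce^{-\lambda^2}\qquad\text{on }[s,\rho]\times B_{2r}(x_i).
\end{equation}
There are three cases.
\begin{itemize}
\item If $|v-1|\leq\zeta$, then \eqref{close} and \eqref{drift} give $F\leq Y^{2g}(-\varepsilon+C\zeta)$ and $|H|^2\leq CY^{2g}\zeta^2$. Hence $\mathcal A\leq\Xi'(v)Y^{2g}(-\varepsilon+C\zeta+Cq\zeta^2)\leq0$.
\item If $v<1-\zeta$, then $\Xi'(v)$ and $\Xi''(v)$ are at most $qe^{-\lambda^2}$. Hence $\mathcal A\leq M^Ce^{-\lambda^2}$.
\item If $v>1+\zeta$, then again $\Xi''(v)|H|^2\leq M^Ce^{-\lambda^2}$. Moreover $\zeta v\leq2(v-1)$, so \eqref{close} and \eqref{drift} give $F\leq CY^{2g}v^{2g}(v-1)\leq Cu^{2g}\Xi(v)$.
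\end{itemize}
This proves \eqref{pointwise}. Outside $B_{2r}(x_i)$ we only use that $\mathcal A\leq M^C$.

Take a smooth $\eta$ with values in $[0,1]$, equal to $0$ on $B_r(x_i)$ and to $1$ outside $B_{2r}(x_i)$, such that $|\nabla\eta|^2+|\Delta\eta|\leq Cr^{-2}$. The weight $\psi=e^{-\lambda^2\eta}$ satisfies $|\Delta\psi|\leq Ch^{-1}\psi$. Let $V=(\psi,\Xi(v))$. By \eqref{ito} and \eqref{pointwise},
$$dV\leq V\,d\Theta+M^Ce^{-\lambda^2}dt+dm,\qquad\Theta_t=C\int_s^t\Big(h^{-1}+\sup_{B_{2r}(x_i)}u^{2g}\Big)dt',$$
where $m$ is a continuous local martingale. Before $\rho$, the supremum is at most $C\sum_j(Y^j)^{2g}$, the sum being over the boundedly many $j$ for which $\bar B_{r/2}(x_j)$ meets $B_{2r}(x_i)$. In view of (a), $\Theta_\rho\leq C\lambda$.

Since $V_s\leq e^{-q/2}$, we obtain on $[s,\rho]$
$$0\leq e^{-\Theta_t}V_t\leq M^Ce^{-\lambda^2}+\tilde m_t,\qquad\tilde m_t=\int_s^te^{-\Theta}\,dm.$$
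This bounds $\tilde m$ from below. By \eqref{ruin} with $\varkappa=M$, outside an event of probability $1/M$ we have $\sup_{[s,\rho]}V\leq M^Ce^{-\lambda^2}$, with a larger $C$. Then
$$\int_s^\rho|\{v_t>5/4\}\cap B_r(x_i)|\,dt\leq4M^Ce^{-\lambda^2},$$
and the right-hand side is eventually smaller than any fixed power of $1/M$. Lemma \ref{lem:DG}, with $R$ a sufficiently large fixed power of $M$, now gives \eqref{goal} outside a further event of probability at most $1/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
For (i), let $E_0=\Omega$. Given $E_n$, let $E_{n+1}$ be the event $E'$ of Lemma \ref{lem:compare} for $s=nh$ and $E=E_n$. Write $y_n=2\max(|u_{nh}|_\infty,y_*)$ on $E_n$.

On $E_{n+1}$ we have $y_{n+1}^p\leq C(1+\sum_i(Y^i_{(n+1)h})^p)$. The bound in Lemma \ref{lem:barrier} (i) does not depend on the starting point, so
$$\E\big[I_{E_{n+1}}y_{n+1}^p\big]\leq Cr^{-d}h^{-p/(2g)}=M^{o(1)}.$$
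Also $y_0$ is a constant. Lemma \ref{lem:compare} therefore gives $P(E_n\setminus E_{n+1})\leq M^{-p+o(1)}$, uniformly in $n$. Summing over $n\leq T/h=M^{o(1)}$, we get
$$P(\tau_{3M}\leq T)\leq M^{-p+o(1)}.$$
As $p<1-\kappa$ and $T$ were arbitrary, (i) follows.

For (ii), let $I=|u|_1$ and $J=\int u^{2\gamma-1}dx$, so that $J\geq I^{2\gamma-1}$. The drift of $I$ is at least $\frac\kappa2J-K$. Since $|f|\leq1$, the Cauchy--Schwarz inequality gives
$$d\la I\ra\leq\Big(\int u^\gamma\,dx\Big)^2dt\leq IJ\,dt.$$
Fix $0<\delta<\min(\kappa-1,2g)$. The drift of $I^{-\delta}$ is at most
$$-\delta I^{-\delta-1}\Big(\frac{\kappa-1-\delta}2\,I^{2\gamma-1}-K\Big),$$
and this is at most $-c$ as long as $I\geq R$, for a suitable $R$.

Let $I_0>R$, and suppose that $\tau=\infty$ almost surely. If $\varrho$ is the first time at which $I=R$, then $I^{-\delta}_{t\wedge\varrho}+c(t\wedge\varrho)$ is a nonnegative supermartingale. Hence $\varrho<\infty$ almost surely, and $R^{-\delta}\leq I_0^{-\delta}$. This contradicts $I_0>R$.
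\end{proof}

\begin{remark}
Two borderline situations are not decided by our arguments. One is $\kappa=1$ in Theorem \ref{thm:continuous}, where the barrier has no room left to absorb the variation of the noise. The other is that of covariances between our two assumptions, for instance those with a logarithmic singularity. For these, distant small cubes remain strongly correlated, so the variance bound behind \eqref{bad1} is lost, while the noise has no point values with which to drive a barrier.
\end{remark}

\end{document}
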